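\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{The Isometry Group of a Banach Manifold\\ with Continuous Finsler Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\1}{{\bf 1}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
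\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}
\maketitle

\begin{abstract}
We prove that the isometry group of a connected Banach manifold with a continuous Finsler structure is a Lie group modelled on a quasi-Banach space. Its Lie algebra consists of all one-parameter groups that are continuous for locally uniform convergence. Neither completeness nor smoothness is assumed. In fact, the result holds for connected, locally complete metric spaces whose small balls resemble balls of Banach spaces up to a fixed relative error. For a Finsler manifold, the group is a Banach--Lie group if the model space has nontrivial type or the structure is Dini continuous, but it fails to be one for a certain continuous Finsler structure on $\ell^1$. As an application, every such metric space with a symmetry at each point is an analytic symmetric space.

\noindent Keywords: isometry group, Banach--Finsler manifold, Myers--Steenrod theorem, quasi-Banach space, symmetric space

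\noindent MSC2020: 22E65, 58B20, 22F50, 53C23, 46A16
\end{abstract}

\section{Introduction}
The symmetries of a rigid geometric structure are expected to form a Lie group. The prototype of such a statement is the theorem of S.~Myers and N.~Steenrod on the isometries of a Riemannian manifold (cf.\ \cite{MS39}).

In finite dimensions, it does not depend on the regularity of the structure. The isometry group of a connected Finsler manifold is a Lie group if the structure is smooth (cf.\ \cite{DH02}) or H\"older continuous (cf.\ \cite{MT17}). By a theorem of D.~Repov\v s and E.~\v S\v cepin, this remains true for continuous structures (cf.\ \cite{RS97} and \cite[\S 6.2]{MT17}), although isometries then need not be differentiable (cf.\ \cite{CH70}). There are analogous results for Alexandrov spaces and Ricci limit spaces (cf.\ \cite{FY94}, \cite{CC00}). The results for non-smooth spaces all rest on the structure theory of locally compact groups.

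This theory is not available for Banach manifolds, and the known theorems use differential calculus in its place. H.~Upmeier and J.-P.~Vigu\'e showed that the biholomorphic maps of a bounded domain in a Banach space form a Banach--Lie group, in a topology that may be finer than that of locally uniform convergence (cf.\ \cite{Upm76}, \cite{Vig76}). M.~Klotz obtained a Banach--Lie group structure on the automorphism group of a smooth $\{\1\}$-structure whose infinitesimal automorphisms are all complete, and thereby on that of a geodesically complete affine manifold (cf.\ \cite{Klo09a}). Isometries of smooth Riemannian Hilbert manifolds are smooth (cf.\ \cite{GJR09}), so his result covers the complete ones. A general Finsler structure in the sense of R.~Palais, which is the standard notion of a metric on a Banach manifold (cf.\ \cite{Pal66}), provides no connection and no linear equation for Killing fields.

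In this paper we prove the Myers--Steenrod theorem on the Lie group structure for all such manifolds. No manifold structure is needed for it. There is an absolute constant $\eps_0>0$ such that the theorem holds for every connected, locally complete metric space in which the small balls of radius $r$ are $\eps_0r$-close to balls of arbitrary Banach spaces (Theorem~\ref{th:main}). The one-parameter groups of isometries then form a Lie algebra, and they multiply according to the Baker--Campbell--Hausdorff (BCH) formula.

This Lie algebra is a \emph{quasi}-Banach space, and that cannot be improved: we construct a complete continuous Finsler structure on $\ell^1$ for which it is not locally convex (Theorem~\ref{th:example}). The phenomenon requires both a bad model space and a rough structure. The isometry group is a Banach--Lie group whenever the model space has nontrivial type, for instance for all continuous Riemannian metrics on Hilbert manifolds (Theorem~\ref{th:type}). For an arbitrary model space, it is a Banach--Lie group whenever the structure is Dini continuous near one point (Theorem~\ref{th:dini}). We also find that the automorphisms of a principal bundle with a merely continuous $\{\1\}$-structure form a Banach--Lie group (Corollary~\ref{cor:one}).

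The geometric input is that blow-ups of isometries are affine, by the Mazur--Ulam theorem. Excluding small subgroups by blow-up is an idea from \cite{FY94} and \cite{CC00}, and measuring a group element by the time its powers need to leave an identity neighborhood goes back to A.~Gleason (cf.\ \cite{Gle52}, \cite{Tao14}). The main step is a superlinear estimate for commutators. In a locally compact group such estimates come from convolution with respect to Haar measure. We obtain ours by an induction over scales in which the space is blown up at the size of the commutator, which is much smaller than the size of its arguments (Proposition~\ref{prop:comm}).

The theorem of \cite{Klo09a} was designed to show that smooth Banach symmetric spaces are homogeneous under Banach--Lie groups (cf.\ \cite{Klo09b} and \cite[Problem~IX.2]{Nee06}). In the last section we show that, in the presence of an invariant metric, smoothness is a consequence of symmetry. If each point of a metric space as above is an isolated fixed point of an involutive isometry, then the space is an analytic symmetric space in the sense of O.~Loos (Theorem~\ref{th:sym}). This is a metric counterpart of Vigu\'e's theorem that bounded symmetric domains are homogeneous (cf.\ \cite{Vig76}).

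\tableofcontents

\section{The Isometry Group of a Reifenberg Space}\label{sec:main}
\subsection{Introduction}
For a metric space $(M,d)$, we write $B(x,r)$ for the closed balls and $\Isom(M)$ for the group of distance preserving bijections. All vector spaces are real.

\begin{definition}
A ball $B(x,r)$ is \emph{$\eps$-flat} if there are a Banach space $E$, the \emph{comparison space}, and a map $f\colon B(x,r)\to E$ with $f(x)=0$ such that
$$\big|\,\|f(y)-f(z)\|-d(y,z)\big|\le\eps r\quad\mbox{for all }y,z\in B(x,r)$$
and each vector of norm at most $r$ has distance at most $\eps r$ from the image of $f$. We call $M$ an \emph{$\eps$-Reifenberg space} if it is connected and for each $o\in M$ there is an $r>0$ such that $B(o,r)$ is complete and all $B(x,s)$ with $x\in B(o,r)$ and $0<s\le r$ are $\eps$-flat. The comparison space may vary with the ball.
\end{definition}

A \emph{quasi-Banach space} is defined like a Banach space, except that the triangle inequality holds only up to a constant factor. By the Aoki--Rolewicz theorem it is \emph{$p$-normable} for some $p\in{]0,1]}$ depending only on this factor, i.e., there is an equivalent quasi-norm whose $p$-th power is subadditive (cf.\ \cite[Ch.~1]{KPR84}). Hence series with geometrically decreasing terms converge, and analytic maps can be defined by power series in the usual way.

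A \emph{quasi-Banach--Lie algebra} is a quasi-Banach space $\fg$ with a continuous Lie bracket. The term of degree $n$ in the BCH series $X*Y=X+Y+\frac12[X,Y]+\cdots$ is a combination of at most $2^n$ brackets whose coefficients grow at most geometrically in $n$. So the series converges near $0$, and its formal identities hold there (see also \cite{A+26}).

\begin{definition}
A \emph{quasi-Banach--Lie group} is a topological group $G$ together with a quasi-Banach--Lie algebra $\fg$ and a map $\exp\colon\fg\to G$ that restricts to a homomorphism on each line, is a local homeomorphism at $0$, and satisfies $\exp X\exp Y=\exp(X*Y)$ near $0$.
\end{definition}

The translates of the exponential chart form an analytic atlas. If $\fg$ is normable, this is the usual notion of a Banach--Lie group.

We shall prove the following two statements for an absolute constant $\eps_0>0$.

\begin{proposition}\label{prop:top}
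Let $M$ be an $\eps_0$-Reifenberg space. There is a group topology on $\Isom(M)$, given by a complete left invariant metric, in which $g_n\to g$ if and only if the convergence is uniform on a neighborhood of each point. We call it the \emph{uniform topology}.
\end{proposition}

\begin{theorem}\label{th:main}
Let $M$ be an $\eps_0$-Reifenberg space and $G\le\Isom(M)$ a closed subgroup for the uniform topology. The set $\fg$ of all continuous homomorphisms $X\colon\RR\to G$ is a quasi-Banach--Lie algebra with the operations $(\lambda X)(t)=X(\lambda t)$,
$$(X+Y)(t)=\lim_{k\to\infty}\big(X(2^{-k}t)\,Y(2^{-k}t)\big)^{2^k},\qquad [X,Y]=\frac{d}{dt}\Big|_{t=0}\Ad(X(t))Y,$$
where $\Ad(g)Y:=gY(\cdot)g^{-1}$. The group $G$ carries a quasi-Banach--Lie group structure with exponential map
$$\exp\colon\fg\to G,\ X\mapsto X(1).$$
Its topology is finer than the uniform topology, and the action on $M$ is continuous. Every homomorphism from a quasi-Banach--Lie group to $G$ that is continuous for the uniform topology is analytic.
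\end{theorem}

\begin{remark}
The last assertion determines the Lie group structure. The two topologies may differ, as the closed group $L^2([0,1],\ZZ)$ of translations of a Hilbert space shows: it is connected and has $\fg=0$. On a Finsler manifold, $\fg$ contains the flow of every complete $C^1$ Killing field, because such a field is locally bounded. The action, however, need not be differentiable (cf.\ Lemma~\ref{lem:plane}). Our proof gives no explicit value of $\eps_0$.
\end{remark}

\subsection{Basic Concepts}
For an isometry $g$, a point $x$ and a scale $s>0$, put
$$|g|_{x,s}:=s^{-1}\sup\{d(gy,y)\colon y\in B(x,s)\}.$$
Then $|g^{-1}|_{x,s}=|g|_{x,s}$ and $|gh|_{x,s}\le|g|_{x,s}+|h|_{x,s}$. We call $(x,s)$ \emph{$\eps$-regular} if $B(x,t)$ is $\eps$-flat for all $0<t\le s/\eps$. In a group we write $g^a:=a^{-1}ga$ and $[g,h]:=g^{-1}h^{-1}gh$.

\begin{lemma}\label{lem:blow}
Let $(x_i,s_i)$ be $\eps_i$-regular pairs in metric spaces $M_i$, where $\eps_i\to0$. The limit $V$ of $(M_i,d/s_i,x_i)$ along a free ultrafilter is a Banach space with base point $0$, isometric to an ultraproduct of comparison spaces. Isometries $g_i$ with $d(g_ix_i,x_i)=O(s_i)$ induce an affine isometry $g$ of $V$, compatibly with products, and $\lim|g_i|_{x_i,Rs_i}=|g|_{0,R}$ for all $R>0$.
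\end{lemma}
\begin{proof}
For each $R\ge1$, the maps belonging to the flat balls $B(x_i,Rs_i)$ induce an isometry of the open $R$-ball of $V$ onto the open $R$-ball of an ultraproduct $E_R$ of Banach spaces. By Mankiewicz's theorem, a bijective isometry between open balls of normed spaces extends to a bijective affine isometry (cf.\ \cite{Man72}). So we can identify all $E_R$ with $E_1$ in such a way that these maps extend one another, and $V\cong E_1$. The induced map $g$ is a bijective isometry, hence affine by the Mazur--Ulam theorem. The rest follows from the definition of the ultralimit.
\end{proof}

For an affine isometry $gv=Av+b$, we have
\begin{equation}\label{eq:aff1}
\max\{\|A-1\|,\|b\|/R\}\ \le\ |g|_{0,R}\ \le\ \|A-1\|+\|b\|/R.
\end{equation}
If $h$ is another one, with linear part $A'$, then $g^2v-v=(A+1)(gv-v)$ and $ghv-hgv=(A-1)(hv-v)-(A'-1)(gv-v)$. Therefore
\begin{equation}\label{eq:aff2}
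|g^2|_{0,R}\ge(2-|g|_{0,R})\,|g|_{0,R}\quad\mbox{and}\quad|[g,h]|_{0,R}\le2|g|_{0,R}|h|_{0,R}.
\end{equation}

We say that an assertion about $\eps$-regular pairs follows \emph{by blow-up} if counterexamples with $\eps_i\to0$ lead to a contradiction in $V$. It then holds for all sufficiently small $\eps$, independently of the metric space.

We fix a parameter $\delta\in{]0,\frac1{100}]}$ and put
$$\theta:=\tfrac12+\delta,\qquad\alpha:=\log_2(1/\theta)\in{]0.97,1[}.$$
For Theorem~\ref{th:main}, $\delta=\frac1{100}$ suffices; smaller values will be used in Section~\ref{sec:finsler}. In this section, $\eps>0$ depends only on $\delta$ and will be decreased finitely many times, ``regular'' means $\eps$-regular, and $M$ is an $\eps$-Reifenberg space. Unless stated otherwise, the constants $C$ and the meaning of ``small'' depend only on $\delta$.

\begin{lemma}\label{lem:local}
For each regular pair $(x,s)$ and each isometry $g$, we have:
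\begin{enumerate}
\item[\rm(1)] If $|g|_{x,s}\le\delta$ and $|g^2|_{x,s}\le\delta$, then $|g|_{x,s}\le\theta\delta$.
\item[\rm(2)] If $|g^j|_{x,s}\le\delta$ for $1\le j\le16$, then $|g|_{x,3s}\le\delta/6$.
\item[\rm(3)] If $|g|_{x,4s}\le\delta$, $|g^2|_{x,4s}\le\delta$ and $d(gx,x)\le\delta^2s$, then $|g|_{x,s}\le\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
This follows by blow-up. In the three cases, (\ref{eq:aff1}) and (\ref{eq:aff2}) give
$$|g|_{0,1}\le\frac{\delta}{2-\delta}<\theta\delta,\qquad|g|_{0,3}\le\frac43\,\frac{\delta}{(2-\delta)^4}<\frac\delta6,\qquad|g|_{0,1}\le\frac{\delta}{2-\delta}+\delta^2<\delta$$
for the limit.
\end{proof}

Let $e$ be the least positive integer with $|g^e|_{x,s}>\delta$ and put $N_{x,s}(g):=1/e$. If there is none, put $N_{x,s}(g):=0$. Directly from the definition, for $m\in\NN$,
\begin{equation}\label{eq:N}
N_{x,s}(g^m)\le mN_{x,s}(g),\qquad\delta N_{x,s}(g)\le|g|_{x,s},\qquad N_{x,s}(g^a)=N_{ax,s}(g).
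\end{equation}
We call a ball $B(x,s)$ \emph{good} if it is complete and $(y,s)$ is regular for all its points $y$. All sufficiently small balls around a given point are good.

\begin{lemma}\label{lem:escape}
Let $(x,s)$ be regular.
\begin{enumerate}
\item[\rm(1)] We have $N_{y,t}\le16N_{x,s}$ if $d(x,y)\le s$ and $s/2\le t\le2s$. The functions $N$ of any two regular pairs are bounded by multiples of each other.
\item[\rm(2)] If $B(x,s)$ is good and $N_{x,s}(g)<\frac1{16}$, then $|g|_{x,s}\le N_{x,s}(g)^\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $|g^e|_{y,t}>\delta$, then $|g^e|_{x,3s}>\delta/6$, so that $|g^{je}|_{x,s}>\delta$ for some $j\le16$. This proves the inequality. It implies that, up to bounded factors, $N_{x,s}$ is independent of the regular scale $s$ and locally constant in $x$. Now use that $M$ is connected.

(2) Let $y\in B(x,s)$ and suppose $N_{y,s}(g)<2^{-k}$ with $k\ge0$. By Lemma~\ref{lem:local}(1) and induction on $l\le k$, we have $|g^j|_{y,\theta^ls}\le\delta$ for $1\le j\le2^{k-l}$. Thus $d(gy,y)\le\delta\theta^ks$. Optimizing $k$ and using (1), we get
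$d(gy,y)\le2\delta sN_{y,s}(g)^\alpha\le32\delta sN_{x,s}(g)^\alpha$.
\end{proof}

From now on we fix a good ball and rescale $d$ so that it is $B(o,1)$. We write
$$|g|:=|g|_{o,1},\qquad N:=N_{o,1},\qquad\rho(g,h):=|g^{-1}h|=\sup_{x\in B(o,1)}d(gx,hx).$$
By (\ref{eq:N}) and Lemma~\ref{lem:escape},
\begin{equation}\label{eq:conj}
N(g^a)\le16N(g)\ \mbox{ if }|a|\le1,\qquad|g^a|\le C|g|^\alpha\ \mbox{ if }|a|,|g|\le1.
\end{equation}
(If $|g|$ is not small, the second inequality follows from $|g^a|\le3$.) Exchanging one factor at a time, we deduce
\begin{equation}\label{eq:tel}
\rho(a_1\cdots a_n,\,b_1\cdots b_n)\le C\sum_j\rho(a_j,b_j)^\alpha
\end{equation}
whenever $\rho(a_j,b_j)\le1$ and $|b_j\cdots b_n|\le1$ for all $j$. Each use of (\ref{eq:conj}) or (\ref{eq:tel}) multiplies an exponent by $\alpha>0.97$, which accounts for the decimal exponents below.

\begin{proof}[Proof of Proposition~\ref{prop:top}]
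By (\ref{eq:N}) and Lemma~\ref{lem:escape}, a sequence converges to the identity uniformly on one good ball if and only if it does so on each good ball. Hence $\rho$ is a left invariant metric with the required convergent sequences, and conjugations are continuous. As $|\cdot|$ is symmetric and subadditive, we have a group topology.

Let $(g_n)$ be a Cauchy sequence and $B(x,s)$ a good ball. For a fixed large $m$, the points $g_m^{-1}g_nx$ with $n\ge m$ form a Cauchy sequence in $B(x,s)$. So $(g_n)$ converges pointwise. By (\ref{eq:conj}) and the continuity of conjugation by $g_m$, the sequence $(g_n^{-1})$ is Cauchy as well. The two pointwise limits are mutually inverse isometries $g$ and $g^{-1}$, and $\rho(g_n,g)\to0$.
\end{proof}

\subsection{The Commutator Estimate}
\begin{proposition}\label{prop:comm}
If $N(g),N(h)\le t$, then $N([g,h])\le Ct^{1.73}$. If moreover $t$ is small and $|a|\le1$, then
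\begin{equation}\label{eq:swap}
\rho(gha,hga)\le Ct^{1.67}.
\end{equation}
\end{proposition}
\begin{proof}
There is an absolute constant $R$ such that each $R^{-1}$-regular pair $(x,s)$ has the following property:
\begin{itemize}
\item[($*$)] Let $c_1,\dots,c_4$ be isometries that move each point of $B(x,Rs)$ by at most $s$. If $d(c_i^{100}x,c_3^{100}x)\le2s$ for all $i$ and $d(c_1c_2c_3c_4x,x)\le s$, then $d(c_3x,x)\le0.3\,s$.
\end{itemize}
Indeed, in a blow-up with $R\to\infty$, the $c_i$ become affine maps of bounded displacement, i.e., translations by vectors $v_i$. From $\|v_i-v_3\|\le0.02$ and $\|\sum v_i\|\le1$, we get $4\|v_3\|\le1.06$.

Put $s_k:=0.3^k$. Since $\theta^2<0.3<\frac12$, there is a $k_0\ge5$, depending only on $\delta$, with
$$3\theta^{2k_0}\le s_{k_0},\qquad3200\,s_k\le\delta2^{-k}\ \mbox{ for }k\ge k_0,\qquad\sum_{j\ge k_0}(Rs_j+2\theta^j)\le\tfrac12.$$
Let $r_k:=1-\sum_{k_0\le j<k}(Rs_j+2\theta^j)\ge\frac12$. We may assume $\eps\le R^{-1}$. We claim, for $k\ge k_0$:
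\begin{itemize}
\item[$(H_k)$] If $N(g),N(h)\le2^{-k}$, then $d([g,h]x,x)\le s_k$ for all $x\in B(o,r_k)$.
\end{itemize}
The hypothesis of $(H_k)$ implies $|g|,|h|\le\theta^k$, and its conclusion implies
\begin{equation}\label{eq:Nc}
N([g,h])\le16N_{o,1/2}([g,h])\le32s_k/\delta.
\end{equation}
By blow-up and (\ref{eq:aff2}), $|g|,|h|\le\theta^{k_0}$ implies $|[g,h]|\le3\theta^{2k_0}$ once $\eps$ is small enough. This gives $(H_{k_0})$.

Assume $(H_k)$, and let $N(g),N(h)\le2^{-k-1}$ and $x\in B(o,r_{k+1})$. Put $c:=[g,h]$ and $u:=c^{100}$. By (\ref{eq:Nc}) and (\ref{eq:N}), we have $N(u)\le2^{-k}$. So $(H_k)$ applies to the four pairs $(g,h)$, $(g^2,h^2)$, $(u,g)$ and $(u,h)$. We check the hypotheses of ($*$) at $(x,s_k)$ for the factors in the identity
$$[g^2,h^2]=c^g\,c^{hg}\,c\,c^h.$$
For $y\in B(x,Rs_k)$ and $a\in\{g,hg,1,h\}$, the point $ay$ lies in $B(o,r_k)$, so that $d(c^ay,y)=d(cay,ay)\le s_k$. Next, $d(u^ax,ux)=d([u,a]x,x)\le s_k$ for $a\in\{g,h\}$, and $d(u^{hg}x,u^gx)=d([u,h]gx,gx)\le s_k$. Finally, $d([g^2,h^2]x,x)\le s_k$. Now ($*$) yields $d(cx,x)\le s_{k+1}$, which is $(H_{k+1})$.

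As $0.3<2^{-1.73}$ and $N\le1$, the first assertion follows from (\ref{eq:Nc}). The second one follows from $\rho(gha,hga)=|[g,h]^a|$, (\ref{eq:conj}) and Lemma~\ref{lem:escape}(2).
\end{proof}

\subsection{The Quasi-Banach--Lie Algebra of the One-Parameter Groups}
Let $G$, $\fg$ and $\exp$ be as in Theorem~\ref{th:main}. For $X\in\fg$, we define
$$\|X\|:=\inf\{1/T\colon T>0\mbox{ and }|X(t)|\le\delta\mbox{ for all }t\in[0,T]\}.$$
Then $\|\lambda X\|=|\lambda|\|X\|$ and $N(\exp X)\le\|X\|$. In particular, $\|X\|=0$ only for the trivial group. Furthermore,
\begin{equation}\label{eq:norm}
|\exp X|\le\|X\|^\alpha\ \mbox{ if }\|X\|<\tfrac1{16},\qquad\|X\|\le\frac2\delta\max_{0\le t\le1}|X(t)|\ \mbox{ if }\|X\|\le1.
\end{equation}
For the second inequality, note that $\|X\|\le1$ means that the maximum $m$ is at most $\delta$, and that $|X(t)|\le\lceil t\rceil m$ for $t\ge0$.

The next lemma is a variant of the non-commutative sewing lemma (cf.\ \cite{FPM08}).

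\begin{lemma}\label{lem:sew}
Let $K\ge1$ and $1.1\le\gamma\le2$, and let $\lambda>0$ be small. Here constants and smallness may depend on $K$.
\begin{enumerate}
\item[\rm(1)] Let $m\le\infty$, and let an element $a_I\in G$ be given for each dyadic interval $I\subseteq[0,1]$ of length $\ell\ge2^{-m}$. Assume that
$$|a_I|\le K(\lambda\ell)^{1/2}\quad\mbox{and, if }\ell>2^{-m},\quad\rho(a_I,a_{I'}a_{I''})\le K(\lambda\ell)^\gamma,$$
where $I'$ and $I''$ are the left and right halves of $I$. Let $P_k$ be the ordered product of the $a_I$ with $\ell=2^{-k}$. Then $\rho(P_0,P_k)\le C\lambda^{\alpha\gamma}$, and $(P_k)$ converges if $m=\infty$.
\item[\rm(2)] Let $a_0,a_1,\ldots\in G$ satisfy $|a_j|\le K(\lambda2^{-j})^{1/2}$ and $\rho(a_j,a_{j+1}^2)\le K(\lambda2^{-j})^\gamma$. Then there is a $Z\in\fg$ with
$$Z(2^{-j})=\lim_{k\to\infty}a_{j+k}^{2^k},\qquad\rho(Z(2^{-j}),a_j)\le C(\lambda2^{-j})^{\alpha\gamma},\qquad\|Z\|\le C\lambda^{1/2}.$$
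\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $m_k$ be the maximum of $|\cdot|$ over the final segments of the product $P_k$. If $m_k\le1$, then (\ref{eq:tel}) shows that halving all intervals changes each final segment by at most $e_k:=C\lambda^{\alpha\gamma}2^{-k(\alpha\gamma-1)}$. Hence $\rho(P_k,P_{k+1})\le e_k$ and $m_{k+1}\le m_k+e_k+K(\lambda2^{-k-1})^{1/2}$. Since $\alpha\gamma>1.06$, these increments are summable, and for small $\lambda$ we get $m_k\le1$ for all $k$ by induction. The assertions follow, $G$ being complete.

(2) Applying (1) with $\lambda2^{-j}$ in place of $\lambda$, we see that the limits $z_j:=\lim_ka_{j+k}^{2^k}$ exist and satisfy $\rho(z_j,a_j)\le C(\lambda2^{-j})^{\alpha\gamma}$. As $z_{j+1}^2=z_j$, there is a homomorphism $Z$ on the dyadic rationals with $Z(2^{-j})=z_j$. Binary expansion gives $|Z(t)|\le C(\lambda t)^{1/2}$ for $0\le t\le1$. So $Z$ extends continuously to $\RR$, and (\ref{eq:norm}) bounds $\|Z\|$.
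\end{proof}

\begin{lemma}\label{lem:sum}
For $X,Y\in\fg$, there is a unique $X+Y\in\fg$ with $\rho((X+Y)(t),X(t)Y(t))=O(t^{1.1})$ as $t\downarrow0$. It is given by the formula in Theorem~\ref{th:main} and makes $(\fg,\|\cdot\|)$ a quasi-normed space. If $\|X\|,\|Y\|\le\lambda$ and $\lambda$ is small, then
\begin{equation}\label{eq:sum}
\rho(\exp(X+Y),\exp X\exp Y)\le C\lambda^{1.5}.
\end{equation}
\end{lemma}
\begin{proof}
If $Z,Z'\in\fg$ satisfy $\rho(Z(t),Z'(t))=O(t^{1.1})$, then (\ref{eq:tel}) gives $\rho(Z(t),Z'(t))=O(n(t/n)^{1.1\alpha})$ for small $t$ and all $n$. So $Z=Z'$, which proves uniqueness.

For the existence, we rescale time so that $\|X\|,\|Y\|\le\lambda$ with $\lambda$ small. Put $f(t):=X(t)Y(t)$. For $s,t\ge0$ with $s+t\le1$, (\ref{eq:norm}) and (\ref{eq:swap}) give
$$|f(t)|\le2(\lambda t)^\alpha\quad\mbox{and}\quad\rho(f(s+t),f(s)f(t))\le C(\lambda(s+t))^{1.67}.$$
Lemma~\ref{lem:sew}(2) for $a_j=f(2^{-j})$ provides a $Z\in\fg$ with $\rho(Z(2^{-j}),f(2^{-j}))\le C(\lambda2^{-j})^{1.6}$. For $t=2^{-j}+t'\le1$ with $0\le t'<2^{-j}$, we pass from $Z(t)$ via $Z(2^{-j})f(t')$ and $f(2^{-j})f(t')$ to $f(t)$ and obtain
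$$\rho(Z(t),f(t))\le\rho(Z(t'),f(t'))+C(\lambda2^{-j})^{1.5}.$$
Thus $\rho(Z(t),f(t))\le C(\lambda t)^{1.5}$ for dyadic $t\in[0,1]$, and by continuity for all $t\in[0,1]$. This proves existence and (\ref{eq:sum}).

Uniqueness implies commutativity, by (\ref{eq:swap}), and associativity, because both triple sums agree with the triple product up to $O(t^{1.4})$. It also gives $sX+tX=(s+t)X$ for all real $s,t$, and $s(X+Y)=sX+sY$ for $s\ge0$. So $\fg$ is a vector space. The limit formula holds by construction for $t=1$ and small $X,Y$. It follows in general by homogeneity and repeated squaring. Finally, for a fixed small $\lambda$, we have $|Z(t)|\le\delta$ on $[0,1]$, i.e., $\|X+Y\|\le1$. By homogeneity, $\|X+Y\|\le C\max\{\|X\|,\|Y\|\}$ on $\fg$.
\end{proof}

\begin{corollary}\label{cor:prod}
Let $n$ be a power of $2$, let $W_1,\dots,W_n\in\fg$, and let $\lambda$ be small. Assume that, for all $k$, the sum of the $W_i$ over each dyadic block of $2^{-k}n$ indices has quasi-norm at most $2^{-k}\lambda$. Then
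$$\rho\big(\exp W_1\cdots\exp W_n,\ \exp(W_1+\dots+W_n)\big)\le C\lambda^{1.4}.$$
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:sew}(1) to the exponentials of the block sums, using (\ref{eq:sum}).
\end{proof}

\begin{lemma}\label{lem:complete}
For small $X,Y\in\fg$, put $\Delta:=\max_{0\le t\le1}\rho(X(t),Y(t))$. Then $\|X-Y\|\le C\Delta^{1/3}$, and $\Delta\to0$ uniformly as $\|X-Y\|\to0$. The space $\fg$ is complete.
\end{lemma}
\begin{proof}
Let $W:=Y-X$. By (\ref{eq:sum}), we have $|W(t)|\le\Delta+Ct^{1.5}$ on $[0,1]$. Applying (\ref{eq:norm}) to $\Delta^{2/3}W$ gives the first assertion. Conversely, $\rho(X(t/n),Y(t/n))\le\|W\|^\alpha+Cn^{-1.5}$ by (\ref{eq:sum}), so that $\Delta\le Cn(\|W\|^\alpha+n^{-1.5})^\alpha$ for all $n$ by (\ref{eq:tel}). This gives the second one.

A Cauchy sequence $(X_n)$ is bounded, so we may assume that $\|X_n\|\le\lambda$ with $\lambda$ small. It then converges uniformly on $[0,1]$, hence pointwise on $\RR$, to an $X\in\fg$ with $\|X\|\le\lambda$. The first assertion shows $\|X_n-X\|\to0$.
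\end{proof}

\begin{proposition}
The bracket in Theorem~\ref{th:main} makes $\fg$ a quasi-Banach--Lie algebra. Each $\Ad(g)$ is a continuous automorphism, and $\Ad(\exp X)=e^{\ad X}$.
\end{proposition}
\begin{proof}
By (\ref{eq:N}) and Lemma~\ref{lem:escape}, conjugation by $g$ is $\alpha$-H\"older at the identity. So $\Ad(g)$ is linear by the uniqueness in Lemma~\ref{lem:sum}, and bounded by (\ref{eq:norm}). For small $X$ and $|g|$, (\ref{eq:conj}) gives $\rho(gX(t)g^{-1},X(t))\le|g|+C|g|^\alpha$ on $[0,1]$. Hence $\Ad(g)X$ is small, too, and Lemma~\ref{lem:complete} yields
$$\|\Ad(g)-1\|\le C|g|^{\alpha/3}.$$
Thus $\Ad$ is a continuous homomorphism into the unit group of the complete $p$-normed algebra of bounded operators on $\fg$, where the exponential and logarithm series have their usual properties.

Near $t=0$, the map $t\mapsto\log\Ad(X(t))$ is continuous and additive. So $\Ad(X(t))=e^{t\ad X}$ for a unique bounded operator $\ad X$. It is homogeneous in $X$ and equals $\log\Ad(\exp X)$ for small $X$, whence $\|\ad X\|\le C\|X\|$. Applying $\Ad$ to the limit formula for $X+Y$, we obtain $\ad(X+Y)=\ad X+\ad Y$. Therefore $[X,Y]=(\ad X)Y$ is bilinear and continuous. From $\Ad(X(t))X=X$ we get $[X,X]=0$. By construction, each $\Ad(g)$ preserves the bracket. For $g=X(t)$, the terms of first order in $t$ give the Jacobi identity.
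\end{proof}

\subsection{Proof of the Main Theorem}
For $Z\in\fg$, put $J(Z):=\sum_{l\ge0}(-\ad Z)^l/(l+1)!$.

\begin{lemma}\label{lem:dexp}
For small $Z,W\in\fg$, we have
$$\rho\big(\exp(Z+W),\ \exp Z\exp(J(Z)W)\big)\le C\|W\|^{1.4}.$$
\end{lemma}
\begin{proof}
Let $n$ be a power of $2$ and $W_j:=\frac1ne^{-(1-j/n)\ad Z}W$. Then
$$\big(\exp(Z/n)\exp(W/n)\big)^n=\exp Z\,\exp W_1\cdots\exp W_n.$$
For a set $I$ of indices, we have
$$\sum_{j\in I}W_j=\sum_{l\ge0}\frac1{l!}\Big(\frac1n\sum_{j\in I}(1-j/n)^l\Big)(-\ad Z)^lW.$$
The scalars in large brackets are at most $\#I/n$, so this sum has quasi-norm at most $C\|W\|\,\#I/n$. The same formula shows that $\sum_{j=1}^nW_j\to J(Z)W$. We apply Corollary~\ref{cor:prod} and let $n\to\infty$, using that $\exp$ is continuous near $0$ by Lemma~\ref{lem:complete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $X,Y$ be small and $Z(t):=X*(tY)$. For $0\le t\le t+s\le1$, the formal properties of the BCH series give $Z(t+s)=Z(t)*(sY)=Z(t)+W$ with $\|W\|\le Cs$ and $\|J(Z(t))W-sY\|\le Cs^2$. By Lemma~\ref{lem:dexp}, (\ref{eq:sum}) and (\ref{eq:norm}),
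$$\rho\big(\exp Z(t+s),\ \exp Z(t)\exp(sY)\big)\le Cs^{1.4}.$$
So the curve $f(t):=\exp Z(t)\exp((1-t)Y)$ satisfies $\rho(f(t+s),f(t))\le Cs^{1.3}$, and it is constant by the triangle inequality. This means
$$\exp X\exp Y=\exp(X*Y).$$
If $\|X\|\le1$ and $\exp X=1$, then $|X(t)|\le\delta$ on all of $\RR$, so that $X=0$. Together with the BCH formula, this shows that $\exp$ is injective near $0$.

By the BCH formula and $g\exp(X)g^{-1}=\exp(\Ad(g)X)$, the images of the $0$-neighborhoods of $\fg$ form a basis of identity neighborhoods for a group topology. It makes $G$ a quasi-Banach--Lie group. By (\ref{eq:norm}) it is finer than the uniform topology, for which the action is already continuous.

Finally, let $\varphi\colon H\to G$ be a homomorphism as in the last assertion. The map $L\colon\xi\mapsto(t\mapsto\varphi(\exp_Ht\xi))$ from the Lie algebra of $H$ to $\fg$ is linear, because the limit formula for sums holds in both groups. It is bounded by (\ref{eq:norm}). Since $\varphi\circ\exp_H=\exp\circ L$, the map $\varphi$ is analytic.
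\end{proof}

\section{The Isometry Group of a Banach--Finsler Manifold}\label{sec:finsler}
We now specialize to Finsler manifolds and ask when $\fg$ is normable. After reducing the question to an estimate for averages, we give two sufficient conditions and then an example in which the answer is negative.

\subsection{Finsler Structures}
Let $M$ be a connected $C^1$-manifold, modelled on a Banach space $E$ and regular as a topological space. A \emph{(continuous) Finsler structure} is a family of compatible norms $\|\cdot\|_x$ on the tangent spaces such that, in each chart and for each $x$ and $\eta>0$,
\begin{equation}\label{eq:finsler}
e^{-\eta}\|\cdot\|_x\le\|\cdot\|_y\le e^\eta\|\cdot\|_x
\end{equation}
for all $y$ near $x$. The infimum of the lengths of curves is a metric $d$ inducing the topology (cf.\ \cite{Pal66}). If (\ref{eq:finsler}) holds on a small $\|\cdot\|_x$-ball of radius $4s$ around $x$, then
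\begin{equation}\label{eq:bilip}
e^{-\eta}\|y-z\|_x\le d(y,z)\le e^\eta\|y-z\|_x
\end{equation}
on the concentric ball of radius $s$. So $M$ is an $\eps$-Reifenberg space for every $\eps>0$, and near a point $o$ we can take $T_oM$ as the comparison space.

Let $G\le\Isom(M)$ be closed. We may use Section~\ref{sec:main} with any $\delta$ and any good ball. The topological vector space $\fg$ does not depend on these choices, since by (\ref{eq:norm}) its null sequences are those converging to the identity uniformly on $[0,1]$. Leaving aside the case $\fg=0$, we put, for powers $n$ of $2$,
$$\mu_n:=\sup\big\{\|\tfrac1n(X_1+\dots+X_n)\|\colon\|X_i\|\le1\big\}.$$
This sequence is nondecreasing, as terms may be repeated. If it is bounded, then so is the convex hull of the unit ball, and $\fg$ is normable.

\begin{lemma}\label{lem:avg}
Let $0<\beta\le1$ and $|\exp X|\le K\|X\|^\beta$ near $0$. Then $\mu_n=O(n^{1/\beta-1})$. In particular,
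\begin{equation}\label{eq:many}
\|X_1+\dots+X_n\|\le Cn^{1/\alpha}\max_i\|X_i\|\quad\mbox{for all }n.
\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda$ be small. Choose $X_i$ with $\|X_i\|\le\lambda/\mu_n$ whose average $Z$ satisfies $\|Z\|\ge\lambda/2$. For $t\in[0,1]$, Corollary~\ref{cor:prod} applies to $W_i=tX_i/n$, by the monotonicity of $\mu$. With (\ref{eq:norm}), we get
$$\delta\lambda/4\ \le\ \max_{0\le t\le1}|\exp tZ|\ \le\ nK\Big(\frac\lambda{n\mu_n}\Big)^\beta+C\lambda^{1.4}.$$
Fixing $\lambda$ with $C\lambda^{1.4}\le\delta\lambda/8$ gives the assertion. By (\ref{eq:norm}), we can always take $\beta=\alpha$.
\end{proof}

\begin{theorem}
Let $M$ be a connected Banach manifold with a continuous Finsler structure. The conclusions of Theorem~\ref{th:main} hold for each closed subgroup $G\le\Isom(M)$, and $\fg$ is $p$-normable for every $p<1$.
\end{theorem}
\begin{proof}
Choose $\delta$ with $\alpha>p$, and consider a finite family with $\sum\|X_i\|^p\le1$. At most $2^{(j+1)p}$ of its members have quasi-norm in ${]2^{-j-1},2^{-j}]}$. By (\ref{eq:many}), their sum has quasi-norm at most $C2^{-j(1-p/\alpha)}$. These bounds decrease geometrically, so $\|\sum X_i\|$ is bounded independently of the family. This is equivalent to $p$-normability.
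\end{proof}

\subsection{Model Spaces of Nontrivial Type}
A Banach space has \emph{nontrivial type} if there are $q>1$ and $T$ such that the average of $\|\sum\pm v_i\|$ over all signs is at most $T(\sum\|v_i\|^q)^{1/q}$ for each finite family $(v_i)$. Hilbert spaces and, more generally, uniformly convex spaces have this property. The halving in the last step of the next proof is modelled on N.~Kalton's proof that B-convex quasi-Banach spaces are locally convex (cf.\ \cite{Kal78}). As $\fg$ itself need not have nontrivial type, we choose the signs separately at each point of $M$.

\begin{theorem}\label{th:type}
If the model space of a connected Finsler manifold $M$ has nontrivial type, then each closed subgroup $G\le\Isom(M)$ is a Banach--Lie group with Lie algebra $\fg$.
\end{theorem}
\begin{proof}
Fix $o\in M$. There is a power $b\ge4$ of $2$ such that any $b$ vectors in the unit ball of $T_oM$ have a signed sum of norm at most $b/4$. This property passes to ultrapowers. Define $c\in{]0,1[}$ by $b^c=2$ and choose $\delta$ such that $1-\alpha<c/10$. We use only $T_oM$ as a comparison space and allow constants to depend on it.

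\emph{Step 1. For a sufficiently small $\eps$ and a corresponding good ball $B(o,1)$, the following holds. If $x\in B(o,1)$ and $0<s\le\eps$, and if $g_1,\dots,g_b$ satisfy $d(g_ix,x)\le s$ and $N(g_i)\le\eps\sqrt s$, then $d(g_1^{\pm1}\cdots g_b^{\pm1}x,x)\le bs/3$ for suitable signs.}

We first show, for $t=4^{-k}\le1$, that
\begin{equation}\label{eq:rot}
d(gx,x)\le\delta^2t\ \mbox{ and }\ N(g)<\sqrt t/16\quad\Longrightarrow\quad|g|_{x,t}\le\delta.
\end{equation}
We have $N_{x,1}(g)<2^{-k}$. So the statement ``$|g^j|_{x,4^lt}\le\delta$ for $1\le j\le2^l$'' holds for $l=k$. Since $d(g^jx,x)\le j\delta^2t$, Lemma~\ref{lem:local}(3) takes it from $l+1$ to $l$. The case $l=0$ is (\ref{eq:rot}).

Now blow up a sequence of counterexamples at $(x,s)$, with $\eps\to0$. For a fixed $m\in\NN$, (\ref{eq:rot}) eventually applies to $g_i^m$ with $ms/\delta^2\le t<4ms/\delta^2$. Hence the linear part $A$ of the limit of $g_i$ satisfies $\|A^m-1\|\le\delta$ for all $m$. Then $\|A^{2m}-1\|\ge(2-\delta)\|A^m-1\|$ for all $m$, which forces $A=1$. So the limits are translations by vectors of norm at most $1$, and the choice of $b$ gives a contradiction.

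\emph{Step 2. Let $w$ be small, $L\le w^{-1/10}$ a power of $b$, $\|W_1\|,\dots,\|W_L\|\le w$ and $x\in B(o,1)$. Then $d(\exp(\sum\pm W_i)x,x)\le L^{1-c}w^\alpha$ for suitable signs.}

By (\ref{eq:many}), all signed sums of at most $L$ of the $W_i$ have quasi-norm at most $Cw^{0.89}$. We use induction on $L$, the case $L=1$ being (\ref{eq:norm}). Divide the indices into $b$ equal blocks. Their sums, with suitable signs, are elements $V_1,\dots,V_b$ with
$$d(\exp(V_j)x,x)\le s:=(L/b)^{1-c}w^\alpha.$$
As $w\le s\le w^{0.87}$ and $N(\exp V_j)\le Cw^{0.89}$, Step~1 applies for small $w$. So some product $\prod\exp(\pm V_j)$ moves $x$ by at most $bs/3$. By (\ref{eq:sum}), its distance from $\exp(\sum\pm V_j)$ is at most $Cw^{1.3}\le bs/6$. It remains to note that $bs/2=L^{1-c}w^\alpha$.

\emph{Step 3. The sequence $(\mu_n)$ is bounded.}

Otherwise, fix a small $\lambda$ and let $n$ be so large that $u:=\lambda/\mu_n$ is as small as needed below. For a power $m\le n$ of $2$, call $Z=\frac1m(Y_1+\dots+Y_m)$ an \emph{$m$-average} if all $\|Y_i\|\le u$. Then $\|Z\|\le\lambda$. For $m\ge2$, put $W_i:=(Y_{2i-1}-Y_{2i})/m$. Adding some of the $W_i$ to $Z$, with arbitrary signs, produces another $m$-average. Adding all of them produces an $\frac m2$-average.

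There is a $w=Cu/m$ that bounds $\|W_i\|$ and $\|J(Z')W_i\|$ for all $m$-averages $Z'$. Let $L$ be the largest power of $b$ with $L\le m^{1/10}$, so that $L\le w^{-1/10}$. Fix $x\in B(o,1)$. We add the $W_i$ in successive blocks of length $L$. If $Z'$ is the average reached so far, we choose the signs of the next block sum $V$ by applying Step~2 to the elements $J(Z')W_i$. Lemma~\ref{lem:dexp} gives
$$d\big(\exp(Z'+V)x,\exp(Z')x\big)\le L^{1-c}w^\alpha+C(w^{0.89})^{1.4}\le CL^{1-c}w^\alpha.$$
After $m/(2L)$ blocks, we arrive at an $\frac m2$-average $Z''$ with
$$d(\exp(Z'')x,\exp(Z)x)\le CmL^{-c}w^\alpha\le Cu^\alpha m^{1-\alpha-c/10}.$$
The exponent of $m$ is negative. Summing over $m=n,n/2,\dots,2$ and using (\ref{eq:norm}) for the final $1$-average, we find $d(\exp(Z)x,x)\le Cu^\alpha$ for every $n$-average $Z$ and every $x\in B(o,1)$. This applies to $tZ$ for $t\in[0,1]$ as well, so that $\|Z\|\le Cu^\alpha$ by (\ref{eq:norm}). Taking the supremum over $Z$ gives $\lambda\le C(\lambda/\mu_n)^\alpha$, which is false for large $n$.
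\end{proof}

\subsection{Dini Continuous Structures and \texorpdfstring{$\{\1\}$}{\{1\}}-structures}
Here the model space is arbitrary again.

\begin{lemma}\label{lem:lip}
Suppose that there is a nonempty open set $U$ in some chart such that $g-\id$ is $\frac12$-Lipschitz on $U$ for all $g\in G$ near the identity in the uniform topology. Then $\fg$ is normable.
\end{lemma}
\begin{proof}
Choose the good ball so that $B(o,2)\subseteq U$ and $d$ is comparable to the norm of the chart on $B(o,2)$. Fix a sufficiently small $\lambda$. Let $0<\|X\|\le\lambda$, $g:=\exp X$, $n:=\lfloor\lambda/\|X\|\rfloor$ and $x\in B(o,1)$. For $j<n$, the hypothesis applies to $g^j$, so that $g^{j+1}x-g^jx$ differs from $gx-x$ by at most $\frac12\|gx-x\|$. Hence $\frac n2\|gx-x\|\le\|g^nx-x\|$, and the right-hand side is bounded. Thus Lemma~\ref{lem:avg} applies with $\beta=1$.
\end{proof}

A Finsler structure is \emph{Dini continuous} in a chart if $\|\cdot\|_y\le e^{\omega(\|x-y\|)}\|\cdot\|_x$ there, for a positive nondecreasing function $\omega$ on ${]0,\infty[}$ with $\int_0^1\omega(t)\,dt/t<\infty$. This covers all structures that depend on the base point in a locally Lipschitz or H\"older way. The following proof adapts the reflection proof of the Mazur--Ulam theorem (cf.\ \cite{Vai03}). Midpoint estimates for bi-Lipschitz maps go back to J.~Gevirtz (cf.\ \cite{Gev82}).

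\begin{theorem}\label{th:dini}
If the structure of a connected Finsler manifold $M$ is Dini continuous in some chart, then each closed subgroup $G\le\Isom(M)$ is a Banach--Lie group with Lie algebra $\fg$.
\end{theorem}
\begin{proof}
We shrink the chart around a point $o$ so that $d$ and all the norms agree with $\|\cdot\|:=\|\cdot\|_o$ up to a factor $2$. For $z$ near $o$, small $v\ne0$ and $g$ near the identity, we claim that
\begin{equation}\label{eq:mid}
\|g(z+v)+g(z-v)-2g(z)\|\le C\omega(C\|v\|)\|v\|.
\end{equation}
Let $S$ and $S'$ be the point reflections of the chart in $z$ and in $z':=\frac12(g(z+v)+g(z-v))$. The map $P:=Sg^{-1}S'g$ fixes $z+v$ and satisfies $SPS=P^{-1}$. By (\ref{eq:bilip}) at $z$ and at $gz$, both $P$ and $P^{-1}$ are defined and $e^\eta$-Lipschitz for $\|\cdot\|_z$ on the ball of radius $4\|v\|_z$ around $z$, where $\eta:=4\omega(C\|v\|)\le1$.

For $|k|\le1/\eta$, the point $z_k:=P^kz$ is within $e\|v\|_z$ of $z+v$, so it stays in this ball. Since $Sz_k=z_{-k}$, we have
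$$2\|z_k-z\|_z=\|z_k-z_{-k}\|_z\le e^{k\eta}\|z_{2k}-z\|_z\quad\mbox{for }0<2k\le1/\eta.$$
Let $n$ be the largest power of $2$ with $n\le1/\eta$. Iteration gives $\|z_1-z\|_z\le\frac en\|z_n-z\|_z\le8e\eta\|v\|_z$. As $\|z_1-z\|_z=\|g^{-1}S'gz-z\|_z$ is comparable to $\|S'gz-gz\|=2\|z'-gz\|$, this proves (\ref{eq:mid}).

Put $u:=g-\id$, and let $\|x-o\|,\|v\|\le r$ with $r$ small. By (\ref{eq:mid}), the quotient $2^{-j}(u(x+2^jv)-u(x))$ changes by at most $C\omega(C2^j\|v\|)\|v\|$ when $j$ increases by one. Summing until $r/2<2^j\|v\|\le r$, we obtain
$$\|u(x+v)-u(x)\|\le\Big(C\int_0^{Cr}\frac{\omega(t)}t\,dt+\frac4r\sup_{\|y-o\|\le2r}\|u(y)\|\Big)\|v\|.$$
We first choose $r$ small and then $g$ close to the identity, and apply Lemma~\ref{lem:lip}.
\end{proof}

A \emph{continuous $\{\1\}$-structure} on a $C^1$-manifold modelled on $E$ is an $E$-valued $1$-form $\kappa$ that is given in charts by norm continuous maps into $\GL(E)$.

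\begin{corollary}\label{cor:one}
Let $P$ be a $C^1$ Banach principal bundle with connected base, regular as a topological space, and let $\kappa$ be a continuous $\{\1\}$-structure on $P$. The group $\Aut(P,\kappa)$ of $C^1$ bundle automorphisms preserving $\kappa$ is a Banach--Lie group acting continuously on $P$. Its one-parameter groups are exactly those that are continuous for locally uniform convergence.
\end{corollary}
\begin{proof}
The principal right translations $R_k$ permute the components of $P$ transitively. So the subgroup $G$ preserving one component $P_0$ preserves all of them and is normal. Restriction identifies $G$ with the group of diffeomorphisms of $P_0$ that preserve all forms $R_k^*\kappa$ and commute with those $R_k$ that preserve $P_0$. It acts by isometries of the Finsler structure $v\mapsto\|\kappa(v)\|$.

In charts, invariance of a continuous $\{\1\}$-structure $\kappa'$ means $dg(x)=(\kappa'_{gx})^{-1}\kappa'_x$. Integrated along segments, this equation passes to locally uniform limits, so $G$ is closed. The equation also shows that the hypothesis of Lemma~\ref{lem:lip} holds. Thus $G$ is a Banach--Lie group.

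Conjugation by $a\in\Aut(P,\kappa)$ acts on $G$ as conjugation by a $C^1$-diffeomorphism $R_k\circ a$ of $P_0$. This map is locally bi-Lipschitz, so the conjugation is continuous for the uniform topology, and hence analytic by Theorem~\ref{th:main}. We can therefore make $G$ an open subgroup of $\Aut(P,\kappa)$.
\end{proof}

\subsection{An Isometry Group that is not a Banach--Lie Group}
We first construct an isometric flow on a plane with a non-rectifiable orbit. The geometry resembles that of the Grushin plane, whose singular line becomes a snowflake under bi-Lipschitz embeddings (cf.\ \cite{RV17}). The chart is produced by corrugations in the manner of N.~Kuiper (cf.\ \cite{Kui55}).

\begin{lemma}\label{lem:plane}
There are a continuous Riemannian metric on $\RR^2$, uniformly equivalent to the Euclidean one, and a continuous isometric flow $(F_s)_{s\in\RR}$ such that $\varphi(s):=d(F_s0,0)$ has the following properties:
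\begin{enumerate}
\item[\rm(1)] $\varphi$ is nondecreasing and unbounded on ${[0,\infty[}$, and $d(F_sz,z)\le\varphi(s)$ for all $z$.
\item[\rm(2)] $\limsup_{s\downarrow0}\varphi(s)/s=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the points of $\RR^2=\CC$ as $t+iy$. Let $\chi$ be a smooth even function that is nonincreasing in $|y|$, equals $1$ near $0$ and vanishes for $|y|\ge1$. For small $a>0$, put $u(t):=e^{ia\sin2\pi t}$ and $\nu_a:=(\int_0^1u)^{-1}\in[1+a^2/5,1+a^2]$, and define
$$\Psi_a(t+iy):=t+iy+\chi(y)\Big(\nu_a\int_0^tu(t')\,dt'-t+iy(u(t)-1)\Big).$$
The map $\Psi_a-\id$ is periodic in $t$, vanishes at $0$ and for $|y|\ge1$, and has $C^1$-norm $O(a)$. So $\Psi_a$ is a diffeomorphism preserving the strip $|y|\le1$. Along the axis $y=0$, it pulls the Euclidean metric back to $\nu_a^2dt^2+dy^2$.

Let $a_k:=a_0/\sqrt{k+1}$ with $a_0$ small. We define metrics $h_k=w_k(y)^2dt^2+dy^2$ and Lipschitz diffeomorphisms $\Phi_k$ recursively, starting with $w_0=1$ and $\Phi_0=\id$. Each $w_k$ will be even, nonincreasing in $|y|$, and equal to a constant $c_k\ge1$ near $0$. Given $h_k$, choose $0<s_k\le2^{-k}$, smaller than the previous ones, such that the $h_k$-distance from $0$ to $s_k$ is $c_ks_k$. Then choose $r_k>0$, smaller than the previous ones, with $w_k=c_k$ on the strip $S_k:=\{|y|\le r_k\}$. With $L_k(t+iy):=(c_kt+iy)/r_k$, put
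$$\widetilde\Psi_k:=L_k^{-1}\Psi_{a_k}L_k,\qquad\Phi_{k+1}:=\Phi_k\widetilde\Psi_k,\qquad w_{k+1}(y):=w_k(y)\big(1+(\nu_{a_k}-1)\chi(y/r_k)\big).$$
The metrics $h_{k+1}$ and $\widetilde\Psi_k^*h_k$ are periodic in $t$. They coincide outside $S_k$ and along the axis, and they agree up to a factor $e^{Ca_k}$ everywhere. By taking each $r_k$ small enough, we can therefore arrange for all $k$ that they agree up to a factor $e^{2^{-k}}$ on $S_{k+1}$ and that $|\Phi_{k+1}-\Phi_k|\le2^{-k}s_k$.

Put $\widehat h_k:=(\Phi_k)_*h_k$ and $T_k:=\Phi_k(S_k)=\Phi_{k+1}(S_k)\supseteq T_{k+1}$. The modulus of $\log(\widehat h_{k+1}/\widehat h_k)$ on nonzero vectors is $0$ outside $T_k$, at most $Ca_k$ on $T_k$, and at most $2^{-k}$ on $T_{k+1}$. Each point lies in at most one of the sets $T_k\setminus T_{k+1}$. So the sum of these moduli over $k\ge m$ is at most $Ca_m+2^{1-m}$. Hence $\widehat h_k$ converges uniformly to a continuous metric that is uniformly equivalent to the Euclidean one. Let $d$ be its distance.

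The maps $\Phi_k$ converge to a continuous map $\Phi$ with $\Phi(0)=0$ and $|\Phi-\Phi_k|\le2s_k$. Having bounded distance from the identity, $\Phi$ is surjective. Moreover,
$$d(\Phi z,\Phi z')=\lim_kd_{h_k}(z,z').$$
Thus $F_s(\Phi z):=\Phi(z+s)$ is a well-defined continuous isometric flow, and $\varphi$ is unbounded. The maps $t+iy\mapsto\lambda t+iy$ for $0\le\lambda\le1$ and $t+iy\mapsto t\pm i(|y|+y_0)$ for $y_0\ge0$ do not increase $h_k$-lengths. This proves the rest of (1). Finally, $\varphi(s_k)\ge(c_k/C-C)s_k$, and $c_k=\prod_{j<k}\nu_{a_j}\to\infty$ because $\sum a_j^2=\infty$. This proves (2).
\end{proof}

\begin{theorem}\label{th:example}
There is a continuous Finsler structure on $M=\ell^1$, uniformly equivalent to the norm, such that the Lie algebra $\fg$ of $\Isom(M)$ is not locally convex. Moreover, $\Isom(M)$ has no Banach--Lie group structure for which the orbit maps and all one-parameter groups $X\in\fg$ are continuous.
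\end{theorem}
\begin{proof}
Identify $M$ with $\ell^1(\NN,\RR^2)$ and put $\|v\|_z:=\sum_i|v_i|_{z_i}$, using the metric of Lemma~\ref{lem:plane}. This is a Finsler structure, since that metric is uniformly continuous on bounded sets. Its distance is $\sum_id(z_i,z_i')$: one moves finitely many coordinates along almost shortest curves and the remaining ones along a short segment.

The function $\varphi$ is continuous, even and subadditive, and by (1) it vanishes only at $0$. The Orlicz space $\ell_\varphi:=\{s\in\RR^\NN\colon\sum\varphi(s_i)<\infty\}$ is thus a topological vector space, complete for the metric $\sum\varphi(s_i-s_i')$. It is not locally convex. Indeed, each $0$-neighborhood contains all $\lambda e_i$ for some $\lambda>0$, whereas the distance $n\varphi(\lambda/n)$ of $\frac\lambda n(e_1+\dots+e_n)$ from $0$ is unbounded, by (1) and (2).

Let $s\in\ell_\varphi$ act on $M$ by $(z_i)\mapsto(F_{s_i}z_i)$. The maximal displacement of this isometry is $\sum\varphi(s_i)$, and it is attained at $0$. So $\ell_\varphi$ is a topological subgroup of $\Isom(M)$ in the uniform topology, and it is closed under pointwise limits.

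Suppose there were a Banach--Lie group structure as described. Then $\ell_\varphi$ would be a closed abelian subgroup, and $\mathfrak a:=\{\xi\colon\exp(\RR\xi)\subseteq\ell_\varphi\}$ a closed abelian subalgebra. The map $\exp\colon\mathfrak a\to\ell_\varphi$ is additive, and continuous because the orbit map of $0$ is. Hence it is linear, and therefore injective. It is surjective, because all lines in $\ell_\varphi$ belong to $\fg$. By the open mapping theorem $\ell_\varphi$ would be normable, a contradiction. In view of Theorem~\ref{th:main}, this also shows that the quasi-Banach space $\fg$ is not locally convex.
\end{proof}

\section{The Isometry Group of a Metric Symmetric Space}
A \emph{symmetry at $x$} is an isometry $\sigma$ with $\sigma^2=\id$ that has $x$ as an isolated fixed point. We consider an $\eps$-Reifenberg space $M$ with a symmetry at each point, and put $G:=\Isom(M)$. No continuous dependence of the symmetries on the point is assumed. We keep the notation of Section~\ref{sec:main} with $\delta=\frac1{100}$ and decrease $\eps$ a finite number of further times.

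\begin{lemma}\label{lem:sym}
In a blow-up, symmetries at points that are regular at the scale in question converge to point reflections. The symmetry $\sigma_x$ at $x$ is unique, and $N(\sigma_x\sigma_y)\le Cd(x,y)$ for $x,y\in B(o,\frac12)$.
\end{lemma}
\begin{proof}
For an involutive isometry $\sigma$ fixing $x$, put
$$D(s):=s^{-1}\sup\{2d(x,y)-d(\sigma y,y)\colon y\in B(x,s)\}.$$
A linear involutive isometry is either $-1$, and then $D\equiv0$, or it fixes a line, and then $D\equiv2$. An affine involution fixes the midpoint of each point and its image. By blow-up we obtain, for regular $(x,s)$:
\begin{enumerate}
\item[(a)] If $D(s/2)\le1$, then $D(s)\le1$.
\item[(b)] If $D(s)>1$, there is a $y$ with $s/3\le d(x,y)\le2s/3$ and $d(\sigma y,y)\le s/100$.
\item[(c)] If $t:=d(\sigma y,y)>0$ and $(y,t)$ is regular, there is a $y'\in B(y,t)$ with $d(\sigma y',y')\le t/2$.
\end{enumerate}
If $B(x,s)$ is good and $D(s)>1$, then (b), repeated use of (c) and completeness produce a fixed point in $B(x,s)\setminus\{x\}$. For a symmetry, we thus have $D(s)\le1$ for all small $s$, and by (a) for all regular $(x,s)$. This proves the first assertion.

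Another blow-up now shows that $|\sigma\sigma'|\le\delta$ for any symmetries $\sigma,\sigma'$ at points of $B(o,1)$ with distance at most $\delta/3$. Let $\sigma_x,\sigma_y$ be any symmetries at $x,y\in B(o,\frac12)$, and put $c:=\sigma_x\sigma_y$. Then $c^{2i}\sigma_y=c^i\sigma_yc^{-i}$ and $c^{2i+1}\sigma_y=c^i\sigma_xc^{-i}$. So $c^j\sigma_y$ is a symmetry at a point within $j\,d(x,y)$ of $y$. It follows that $|c^j|\le\delta$ as long as $j\,d(x,y)\le\delta/3$, i.e., $N(c)\le3d(x,y)/\delta$. For $x=y=o$ we get uniqueness, and $o$ was arbitrary.
\end{proof}

Uniqueness implies $\sigma_{gx}=g\sigma_xg^{-1}$. For the transvections $\tau_y:=\sigma_y\sigma_o$, we therefore have
\begin{equation}\label{eq:trans}
\sigma_o\tau_y\sigma_o=\tau_y^{-1},\qquad\tau_y^2=\tau_{\tau_yo},\qquad\tau_{gy}=g\,\tau_y\,\sigma_og^{-1}\sigma_o.
\end{equation}
For $y,z$ near $o$, the lemma gives $N(\tau_y)\le Cd(o,y)$ and $\rho(\tau_y,\tau_z)=|\sigma_y\sigma_z|\le Cd(y,z)^\alpha$.

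\begin{lemma}\label{lem:open}
If $d(o,y)\le s$ and $s$ is small, then $y=\exp(X)o$ for some $X\in\fg$ with $\|X\|\le C\sqrt s$.
\end{lemma}
\begin{proof}
By blow-up at $(o,s)$, approximating the point $y/4$ of the limit, there is a $z$ with $d(o,z)\le0.255\,s$ and $d(\tau_z^2o,y)\le s/100$. We repeat this with $\tau_z^{-2}y$ and $s/100$, and so on. After $n=O(\log\frac1s)$ steps, we have transvections $t_1,\dots,t_n$ with
$$N(t_i)\le C\,100^{-i}s,\qquad d(t_io,o)\le0.51\cdot100^{1-i}s,\qquad d(t_1^2\cdots t_n^2o,y)\le s^2.$$
Put $y':=t_1\cdots t_no$. By (\ref{eq:trans}), we have $\tau_{y'}=t_1\cdots t_nt_n\cdots t_1$. This word is turned into $t_1^2\cdots t_n^2$ by $O(n^2)$ exchanges of adjacent factors, each of which costs at most $Cs^{1.67}$ by (\ref{eq:swap}). Hence
$$d(o,y')\le0.52\,s,\qquad d(\tau_{y'}o,y)\le s^{1.6},\qquad\rho(\tau_y,\tau_{y'}^2)\le Cs^{1.55}.$$

Define $y_0:=y$ and $y_{j+1}:=y_j'$, using the bound $d(o,y_j)\le0.52^js$ in the $j$-th step. As $0.52<2^{-0.94}$, Lemma~\ref{lem:sew}(2) applies to $a_j:=\tau_{y_j}$ with $\lambda:=s^{1/0.94}$ and $\gamma:=1.45$. It provides an element $X_1:=Z/2$ with $\|X_1\|\le C\sqrt s$ and $\rho(\exp X_1,\tau_{y'})\le Cs^{1.4}$. In particular, $d(\exp(X_1)o,y)\le s/2$.

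Repeating the argument with $\exp(-X_1)y$ and $s/2$, and so on, we find elements with $\|X_k\|\le C\sqrt{2^{-k}s}$ and $y=\lim_k\exp X_1\cdots\exp X_k\,o$. Since $\|Z*W-Z\|\le C\|W\|$ for small $Z$ and $W$, the products $X_1*\cdots*X_k$ converge to an $X$ as required.
\end{proof}

\begin{theorem}\label{th:sym}
There is an absolute constant $\eps_1>0$ with the following property. Let $M$ be an $\eps_1$-Reifenberg space, for instance a connected Banach manifold with a continuous Finsler structure, that has a symmetry at each point. Then the Lie group $G=\Isom(M)$ acts transitively, the stabilizer $G_o$ is open in the centralizer of $\sigma_o$, and $G/G_o\to M$ is a homeomorphism. The topological space $M$ carries an analytic structure, modelled on the $(-1)$-eigenspace $\fp$ of $\Ad(\sigma_o)$, for which the action and the map $(x,y)\mapsto\sigma_xy$ are analytic. Under the hypothesis of Theorem~\ref{th:type} or of Theorem~\ref{th:dini}, $M$ is thus a Banach symmetric space in the sense of {\rm\cite{Loo69}}.
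\end{theorem}
\begin{proof}
By Lemma~\ref{lem:open}, the orbit map of $o$ is open for the Lie group topology. As $o$ is arbitrary and $M$ is connected, the action is transitive and $G/G_o\cong M$. The group $G_o$ centralizes $\sigma_o$ by uniqueness. It is open in the centralizer, because the latter preserves the fixed point set of $\sigma_o$, in which $o$ is isolated. In particular, $\exp\fk\subseteq G_o$ for the $1$-eigenspace $\fk$ of $\Ad(\sigma_o)$.

On $\fg=\fp\oplus\fk$, the map $X+Y\mapsto X*Y$ differs from the identity by a map whose Lipschitz constant is arbitrarily small near $0$. By the contraction principle, it is a local homeomorphism at $0$. So the continuous map $\fp\to M$, $X\mapsto\exp(X)o$ is open near $0$. It is injective there, since $\tau_{\exp(X)o}=\exp2X$ by (\ref{eq:trans}).

Its inverse is the chart $y\mapsto\frac12\log\tau_y$. The last formula in (\ref{eq:trans}) shows that the translates of this chart are analytically compatible, and that the action and the map $y\mapsto\tau_y$ are analytic. Hence so is $(x,y)\mapsto\sigma_xy=\tau_x\sigma_oy$. The remaining axiom $\sigma_x\sigma_y\sigma_x=\sigma_{\sigma_xy}$ of a symmetric space holds by uniqueness.
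\end{proof}

\end{document}
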